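\documentclass[abstract=true, DIV=14]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\Visit}{\textsc{Visit}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A near-linear deterministic algorithm for explorable heap selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{explorable heap selection}, an agent must find the $n$th smallest key of an infinite binary heap. It sees only the key at its current node, and it spends one unit of time on each edge that it crosses.

Karp, Saks, and Wigderson introduced the problem in 1986 and solved it deterministically in $n\cdot 2^{O(\sqrt{\log n})}$ time and $O(\log^{2.5}n)$ space. In 2023, Borst, Dadush, Huiberts, and Kashaev gave a \emph{randomized} algorithm with expected time $O(n\log^3 n)$ and space $O(\log n)$. It remained open whether $n\log^{O(1)}n$ time is possible without randomness.

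We show that it is. Our \emph{deterministic} algorithm takes $O(n\log^3 n)$ time in the worst case and uses $O(\log^2 n/\log\log n)$ space. It treats subtrees as lazily generated sorted lists and selects from all of them at once, while reading only slightly too far. With $O(n)$ space, a second deterministic algorithm takes $O(n\log^2 n)$ time, which also improves on the randomized time bound.
\end{abstract}

\section{Introduction}

A \emph{heap} is an infinite complete binary tree whose nodes carry distinct keys, with each key smaller than the keys of the children. In an \emph{explorable} heap, the keys are accessible only to an agent that starts at the root. The agent can read the key at its current node, and it can move to the parent or to either child. The task is to find the $n$th smallest key. \emph{Time} is the number of moves. \emph{Space} is the number of stored words, each holding a key or an integer of $O(\log n)$ bits. The model comes from branch-and-bound, where the keys are bounds on subproblems and it is expensive to switch between distant subproblems \cite{KSW}.

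The cost of travel changes the problem considerably. If any discovered node can be accessed directly, Frederickson's algorithm finds the $n$th smallest key in $O(n)$ time \cite{Frederickson}; Kaplan et al.\ \cite{KKZZ} give a simpler version. An agent that always walks to the smallest unprocessed key, however, may need $\Omega(n^2)$ moves. It must therefore explore some nodes before it knows whether they matter.

Karp, Saks, and Wigderson \cite{KSW} gave a deterministic and a randomized algorithm, both with running time $n\cdot2^{O(\sqrt{\log n})}$. They use $O(\log^{2.5}n)$ and $O(\sqrt{\log n})$ space, respectively. In 2023, Borst, Dadush, Huiberts, and Kashaev \cite{BDHK} lowered the expected time to $O(n\log^3 n)$, using $O(\log n)$ space. Their analysis needs the heap to be fixed before the random choices are made. They also proved that $\Omega(n\log n/\log\log n)$ time is necessary in $O(\log n)$ space. To our knowledge, the deterministic time bound of 1986 has not been improved since, even with unlimited space.

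We match the randomized time bound deterministically, and we do so in less space than the earlier deterministic algorithm.

\begin{theorem}\label{thm:main}
The $n$th smallest key of an explorable heap can be found deterministically in $O(n\log^3 n)$ worst-case time and $O(\log^2 n/\log\log n)$ space.
\end{theorem}

If the agent may remember what it has seen, it can save another logarithmic factor.

\begin{theorem}\label{thm:memory}
The $n$th smallest key of an explorable heap can be found deterministically in $O(n\log^2 n)$ worst-case time and $O(n)$ space, visiting only $O(n)$ distinct nodes.
\end{theorem}

Both algorithms use keys only in comparisons. Since they are deterministic, their bounds also hold when an adversary chooses the keys as the agent discovers them. Both are optimal up to a polylogarithmic factor, because the answer may lie at depth $n-1$.

We rely on a single external result, the quantile summary of Greenwald and Khanna.

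\begin{lemma}[\cite{GK}]\label{lem:summary}
Let $0<\varepsilon<1$. There is a deterministic comparison-based algorithm that reads $m$ distinct keys in one pass, using $O(\varepsilon^{-1}\log(2+\varepsilon m))$ words. Afterwards, given any $i\in\{1,\ldots,m\}$, it returns one of these keys whose rank is within $\varepsilon m$ of $i$.
\end{lemma}

The framework of our first algorithm comes from \cite{KSW,BDHK}. A threshold is tested by a depth-first walk. A known set of small keys is extended by recursing into the subtrees that hang from it, while an interval around the answer shrinks. Borst et al.\ handle these subtrees one at a time and choose them at random.

We replace the random choice by the idea behind Dallant's deterministic linear-time algorithm for strict saddlepoints \cite{Dallant}. There, repeated heap operations on the rows of a matrix are replaced by one selection from a collection of sorted lists. The lists are generated lazily, and the analysis rests on a bound for the number of items that the selection reads. Here, each hanging subtree is a sorted list, and its items are generated by recursive calls.

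The selection routine used in \cite{Dallant} does not fit our setting. It jumps freely between lists, and it needs linear space. It also reads a constant factor more items than it selects, and this factor would be paid again at each level of our recursion. We therefore design a routine that advances many lists in one walk and stores nothing for an individual list. Outside of a cheap initial phase, it reads only $1+O(\log\log n/\log n)$ times as many items as it selects.

In \S~\ref{sec:prelim} we set up the walks and the recursive problem. The selection routine is in \S~\ref{sec:lists}, and Theorem~\ref{thm:main} follows in \S~\ref{sec:overall}. The proof of Theorem~\ref{thm:memory}, in \S~\ref{sec:memory}, can be read independently.

\section{Preliminaries}\label{sec:prelim}

The tools in this section are standard; we prove them in the form that we need. Logarithms are binary, and $T_v$ is the subtree rooted at $v$. We assume $n\geq2$ and fix
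\[
\ell=\max\{64,\ceil{\log n}\},
\qquad
k=\floor{\ell/\log\ell}.
\]
Then $10\leq k\leq\ell$ and $k\log k\leq k\log\ell\leq\ell$.

\subsection{Threshold walks}

Fix a node $v$ and a threshold $p$. Let $S$ be the set of nodes of $T_v$ with key at most $p$, or alternatively with key less than $p$. By the heap order, $S$ is either empty or a connected set containing $v$. Its \emph{boundary} consists of the nodes outside $S$ whose parent is in $S$. If $S$ is empty, the boundary is $\{v\}$. A finite $S$ has $|S|+1$ boundary nodes.

\begin{lemma}[\cite{KSW,BDHK}]\label{lem:walk}
Starting at $v$ and using $O(1)$ words, the agent can enumerate $S$ and its boundary in depth-first order. It may stop at any point and return to $v$. If it has enumerated $s$ nodes of $S$ by then, it has made $O(s+1)$ moves in total.
\end{lemma}

\begin{proof}
The agent turns back at boundary nodes, and it recognizes $v$ by its stored key. No stack is needed. After moving up from a node, the agent can compare that node's key with the key of the left child, and so learn from which side it came. This takes $O(1)$ additional moves.
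\end{proof}

A walk can be suspended at a node and resumed later, provided that the agent is back at that node.

\subsection{Requests, lists, and windows}

A \emph{request} is a triple $(v,a,g)$, where $v$ is a node, $a$ is a key or $-\infty$, and $g$ is a positive integer called the \emph{size}. Its \emph{answer} $\lambda$ is the $g$th smallest key of $T_v$ among those greater than $a$. The agent is at $v$ before and after answering the request. Let $c$ be the number of keys of $T_v$ that are at most $a$. The request is \emph{admissible} if
\[
g\leq n\qquad\text{and}\qquad c\leq kg.
\]
Our original problem is the admissible request $(\mathrm{root},-\infty,n)$.

Let $R$ be the boundary of the set of nodes of $T_v$ with key at most $a$, so $|R|=c+1$. For $r\in R$, let $L_r$ be the list of keys of $T_r$ in increasing order; we only ever read finite prefixes of it. The answer $\lambda$ is the $g$th smallest item in the union of these lists. In particular, a request of size $1$ is answered by one walk of $O(c+1)$ moves.

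To answer a larger request, we maintain an open interval $(\alpha,\beta)$, called the \emph{window}, with the following invariant:
\[
a\leq\alpha\leq\lambda<\beta.
\]
The window is initially $(a,+\infty)$, and it only shrinks. Once it contains no key of $T_v$, we have $\lambda=\alpha$. For $r\in R$, define
\[
d_r=\text{number of keys of $T_r$ that are at most $\alpha$},
\qquad
w_r=\text{number of keys of $T_r$ in the window}.
\]
The value $w_r$ may be infinite. Over time, $d_r$ never decreases and $w_r$ never increases. Since $\alpha\leq\lambda$, we always have
\begin{equation}\label{eq:done}
\sum_{r\in R}d_r\leq g.
\end{equation}
None of these numbers is stored. They are recomputed by walks when needed.

\subsection{A narrowing step}

The next step is the one used in multi-pass selection with limited storage \cite{MP}, with a threshold walk as the test.

\begin{lemma}\label{lem:narrow}
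Consider an admissible request $(v,a,g)$ and its window. Suppose that $m\geq1$ distinct keys from the window are presented one at a time, where $m$ is known. Using $O(k\log(2m))$ words and $O(g\ell)$ further moves, we can shrink the window so that at most $m/k$ of the presented keys remain in it.
\end{lemma}

\begin{proof}
We first choose $O(k)$ of the presented keys as \emph{splitters}, so that any interval with more than $m/k$ presented keys contains a splitter. If $m\leq16k$, we take all the keys. Otherwise we apply Lemma~\ref{lem:summary} with $\varepsilon=1/(8k)$, and ask for every rank that is a multiple of $s=\ceil{\varepsilon m}\leq m/(4k)$. Suppose that an interval contains the keys of ranks $i,\ldots,i'$, with $i'-i+1>m/k$. The range $[i+\varepsilon m,\,i'-\varepsilon m]$ has length greater than $3m/(4k)-1\geq s$, so it contains a multiple of $s$. The key returned for this multiple lies in the interval.

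A splitter $p$ satisfies $p\leq\lambda$ if and only if $T_v$ has at most $g$ keys in $(a,p]$. We decide this by a walk with threshold $p$, stopped as soon as it has met $g+1$ such keys. The walk takes $O(c+g)=O(kg)$ moves. A binary search with $O(\log k)$ of these tests finds the largest splitter that is at most $\lambda$ and the smallest one that exceeds $\lambda$. Where they exist, they become the new values of $\alpha$ and $\beta$. The new window contains no splitter, and we have made $O(gk\log k)=O(g\ell)$ moves.
\end{proof}

\section{Selecting from lazily generated lists}\label{sec:lists}

This section contains the core of the algorithm. Suppose that $w_r\geq x$. A \emph{probe of length $x$} in $L_r$ is the request $(r,\alpha,x)$. Its answer $q$ is the $x$th item of $L_r$ in the current window. When the window is next shrunk, to $(\alpha',\beta')$ say, the probe \emph{passes} if $q\leq\alpha'$ and \emph{fails} if $q\geq\beta'$. Otherwise it is \emph{undecided}. Passing and failing both certify progress.

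\begin{lemma}\label{lem:probe}
If a probe of length $x$ in $L_r$ passes, then $d_r$ increases by at least $x$. If it fails, then $w_r<x$ from then on.
\end{lemma}

\begin{proof}
The list $L_r$ has exactly $x$ items in $(\alpha,q]$. If $q\leq\alpha'$, all of them are newly counted by $d_r$. If $q\geq\beta'$, the new window lies in $(\alpha,q)$, which contains only $x-1$ items of $L_r$.
\end{proof}

\begin{theorem}\label{thm:lists}
An admissible request of size $g\geq2$ can be answered by a deterministic procedure that issues further admissible requests, one at a time. Their sizes $x_1,\ldots,x_t$ satisfy $2\leq x_i<2g/k$, and the following hold.
\begin{enumerate}[(i)]
\item We have $\sum_i x_i\leq(1+6/k)\,g$.
\item Apart from the moves spent on the issued requests, the procedure makes $O(g\ell^2\log\ell+\ell^2\Delta)$ moves, where
\[
\Delta=(1+6/k)\,g\log g-\sum_i x_i\log x_i\geq0.
\]
\item The procedure uses $O(k\ell)$ words of its own. While the $i$th issued request is being answered, it holds only $O(k\log(g/x_i))$ words.
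\end{enumerate}
\end{theorem}

\begin{proof}
We read the lists by probes of increasing length. As in selection by doubling \cite{FJ}, the length of a probe is tied to the progress already made in its list. The last few lists at each length are passed on to the next length, which keeps the number of walks small.

\paragraph{The phases.}
Let $X\geq1$ be the smallest power of two that is at least $g/k$. Either $X=1$ or $X<2g/k$, and in both cases $X\leq g/2$. There is one \emph{phase} for each $x=1,2,4,\ldots,X$, in this order, so there are at most $\ell$ phases. Put
\[
B_x=\frac{g}{\ell\cdot\floor{\log(g/x)}}.
\]
The numbers $\floor{\log(g/x)}$ are distinct integers between $1$ and $\ell$. Hence
\begin{equation}\label{eq:batch}
\frac{g}{\ell^2}\leq B_x\leq\frac g\ell
\qquad\text{and}\qquad
\sum_x B_x\leq\frac g\ell\,(1+\ln\ell)\leq\frac{g\log\ell}{\ell}\leq\frac gk.
\end{equation}

In phase $x$, the list $L_r$ is \emph{active} if
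\[
w_r\geq x\qquad\text{and}\qquad d_r\leq kx.
\]
Within a phase, an inactive list never becomes active. The phase repeats the following \emph{round}.
\begin{enumerate}
\item Walk through $R$ and count the active lists. Let $m$ be their number. If $mx<B_x$, end the phase.
\item Walk through $R$ again. Make a probe of length $x$ in every active list, and present its answer to the routine of Lemma~\ref{lem:narrow}.
\item Shrink the window by Lemma~\ref{lem:narrow}.
\end{enumerate}
Probes of length $1$ are answered directly by a walk. The longer probes are the requests issued by the procedure. They have size less than $2g/k$, and they are admissible because $d_r\leq kx$.

In a completed round, at most $m/k$ probes are undecided. So at least $m/3$ probes pass, or at least $m/3$ probes fail. We call the round \emph{passing} in the first case and \emph{failing} otherwise. By Lemma~\ref{lem:probe}, a passing round increases $\sum_r d_r$ by at least $B_x/3$, and a failing round removes at least a third of the active lists. By \eqref{eq:done}, every phase therefore ends.

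When the last phase ends, no list is active, because $X\geq g/k\geq B_X$. Every list satisfies $d_r\leq g\leq kX$, so $w_r<X$ for all $r$. The window now contains finitely many keys of $T_v$. As long as it contains any, we count them by one walk, present them by a second walk, and apply Lemma~\ref{lem:narrow}. We call this the \emph{cleanup}. Finally we return $\alpha$, which equals $\lambda$.

\paragraph{The remaining items.}
For $r\in R$, let $h_r$ be the largest $x$ such that $w_r\geq x$ at the end of phase $x$. Put $h_r=0$ if there is no such phase. We claim that
\begin{equation}\label{eq:h}
\sum_{r\in R}h_r\leq\frac{2g}{k}.
\end{equation}
Consider a list with $h_r=x>0$ at the end of phase $x$. If it is inactive, then $d_r>kx$. By \eqref{eq:done}, all lists of this kind together contribute at most $g/k$. The lists with $h_r=x$ that are active at the end of phase $x$ contribute less than $B_x$, by the stopping rule. By \eqref{eq:batch}, they contribute at most $g/k$ over all phases. This proves the claim.

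Now consider any moment of a phase $x\geq2$, and a list with $w_r\geq1$. Let $y$ be the largest power of two with $y\leq\min\{w_r,x/2\}$. Phase $y$ has already ended, and $w_r\geq y$ held at that time. Hence $h_r\geq y$, and
\begin{equation}\label{eq:min}
\min\{w_r,x\}\leq 2y\leq 2h_r.
\end{equation}
Summing over the lists and using \eqref{eq:h}, we obtain
\begin{equation}\label{eq:mass}
mx\leq\sum_{r\in R}\min\{w_r,x\}\leq\frac{4g}{k}
\qquad\text{throughout every phase }x\geq2.
\end{equation}
After the last phase, the same argument applies with $2X$ in place of $x$. Since $w_r<X$, it shows that the cleanup starts with at most $4g/k$ keys in the window.

\paragraph{The requests.}
Let $Q_x$ be the total length of the probes made in phase $x$. Let $P_x$ and $F_x$ be the total lengths of those that pass and of those that fail. At most a $1/k$ fraction of the probes of each round is undecided, so
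\[
(1-1/k)\,Q_x\leq P_x+F_x.
\]
By Lemma~\ref{lem:probe} and \eqref{eq:done}, we have $\sum_xP_x\leq g$.

After a failed probe of length $x$, we have $w_r<x$, so the list is never active again. Each list thus has at most one failed probe. If this probe has length $x\geq2$, then $w_r\geq x$ when it is made, and \eqref{eq:min} gives $x\leq2h_r$. By \eqref{eq:h}, we get $\sum_{x\geq2}F_x\leq4g/k$. Since $\sum_ix_i=\sum_{x\geq2}Q_x$ and $k\geq6$, it follows that
\begin{equation}\label{eq:requests}
P_1+\sum_i x_i
\leq\frac{g+4g/k}{1-1/k}
\leq(1+6/k)\,g.
\end{equation}
This proves (i), and it also shows that $\Delta\geq0$.

\paragraph{The moves.}
To decide whether $L_r$ is active, the agent makes two walks from $r$. The first has threshold $\alpha$ and computes $d_r$. The second enumerates keys less than $\beta$, and stops once it has met $x$ keys in the window. Together they take $O(1+d_r+\min\{w_r,x\})$ moves. A probe of length $1$ takes $O(1+d_r)$ moves.

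The sum of $\min\{w_r,x\}$ over all lists is at most $c+1$ in phase $1$, and at most $4g/k$ in later phases. So steps 1 and 2 take $O(c+g)=O(kg)$ moves, apart from the issued requests. Including step 3, a round takes $O(g\ell)$ moves. The same bound holds for an iteration of the cleanup. It remains to count rounds and iterations.

In phase $1$, the number of active lists is at most $c+1\leq kn+1$, so there are $O(\ell)$ failing rounds. In a phase $x\geq2$, every completed round satisfies $g/\ell^2\leq mx\leq4g/k$, by \eqref{eq:batch} and \eqref{eq:mass}. Such a phase has $O(\log\ell)$ failing rounds. Each phase also has one final round that stops in step 1. The cleanup has $O(\ell)$ iterations, since each divides the number of keys in the window by at least $k$. Altogether these account for $O(\ell\log\ell)$ rounds and iterations, and hence for $O(g\ell^2\log\ell)$ moves.

In a passing round of phase $x$, the probes that pass have total length at least $B_x/3$. The number of passing rounds is therefore at most
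\begin{align*}
\sum_x\frac{3P_x}{B_x}
&\leq\frac{3\ell}{g}\sum_xP_x\log\frac gx\\
&\leq\frac{3\ell}{g}\Bigl(P_1\log g+\sum_ix_i\log\frac{g}{x_i}\Bigr)\\
&=\frac{3\ell}{g}\Bigl(\bigl(P_1+\textstyle\sum_ix_i\bigr)\log g-\sum_ix_i\log x_i\Bigr)\\
&\leq\frac{3\ell\Delta}{g}.
\end{align*}
The second line uses $P_x\leq Q_x$ for $x\geq2$, and the last line uses \eqref{eq:requests}. The passing rounds thus take $O(\ell^2\Delta)$ moves. This proves (ii).

\paragraph{The memory.}
The procedure stores $O(1)$ thresholds and counters, the state of $O(1)$ walks, and the data of one application of Lemma~\ref{lem:narrow}. Every application has $m\leq kn+1$, so $O(k\ell)$ words suffice. While a request of size $x\geq2$ is being answered, \eqref{eq:mass} gives $2m\leq8g/(kx)\leq g/x$. At that time the procedure holds $O(k\log(g/x))$ words. This proves (iii).
\end{proof}

\section{The near-linear algorithm}\label{sec:overall}

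It remains to add up the costs over the recursion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Answer the request $(\mathrm{root},-\infty,n)$ by Theorem~\ref{thm:lists}, and answer every issued request recursively in the same way. Each level of the recursion divides the size by more than $k/2$. The depth is therefore at most
\[
\frac{\ell}{\log(k/2)}=O\Bigl(\frac{\ell}{\log\ell}\Bigr)=O(k).
\]
By part (i), the requests at depth $j$ have total size at most $(1+6/k)^jn$. This is $O(n)$, because $j=O(k)$. Summing over all requests of the recursion, we get
\[
\sum g=O(nk).
\]

Next, sum the quantities $\Delta$ over all requests. For each request other than the first, the term $g\log g$ is added once in its own $\Delta$ and subtracted once in the $\Delta$ of its parent. Hence
\[
\sum\Delta
=n\log n+\frac6k\sum g\log g
\leq n\ell+\frac{6\ell}{k}\sum g
=O(n\ell).
\]
By part (ii), the total number of moves is
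\[
O\bigl(nk\cdot\ell^2\log\ell+\ell^2\cdot n\ell\bigr)=O(n\ell^3)=O(n\log^3n).
\]

At any moment, the unfinished requests form a chain with sizes $n=g_0>g_1>\cdots>g_j$. By part (iii), the number of words that they hold is
\[
O\Bigl(k\ell+k\sum_{i<j}\log\frac{g_i}{g_{i+1}}\Bigr)=O(k\ell)=O\Bigl(\frac{\log^2n}{\log\log n}\Bigr).
\qedhere
\]
\end{proof}

\section{Using linear space}\label{sec:memory}

With linear space, reading too far is less harmful, because nothing has to be read twice. After a long trip, our second algorithm does a proportional amount of work near its destination. Rules of this kind are familiar from online service with delay \cite{AGGP}. We bound the unnecessary work by a packing argument.

To \emph{expand} a node is to visit its two children and record their keys, which takes four moves. The \emph{frontier} initially consists of the root. When a frontier node is expanded, its children replace it in the frontier. The agent stores the whole tree discovered so far.

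Call a node \emph{good} if its key is among the $n$ smallest. The agent does not know which nodes are good; we use the notion only in the analysis. Ancestors of good nodes are good, so the path between two good nodes consists of good nodes.

\begin{lemma}\label{lem:ball}
Let $u$ be a node that is or has been in the frontier. If at some moment no good frontier node is within distance $\rho$ of $u$, then this remains true at all later moments.
\end{lemma}

\begin{proof}
Suppose that expanding a frontier node $y$ creates a good frontier node $y'$ within distance $\rho$ of $u$. Then $y$ is good. All proper ancestors of $u$ had been expanded before, so $y$ is not one of them, and $u\notin T_{y'}$. Hence $y$ is closer to $u$ than $y'$ is. So a good frontier node was already within distance $\rho$ of $u$ before the expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Let $J=\ceil{\log(3n)}$ and $\rho_j=J\cdot2^j$. The procedure $\Visit(u,j)$ is called on a frontier node $u$, its \emph{center}, and it starts and ends with the agent at $u$. If $j=0$, it expands $u$. If $j\geq1$, it performs the following step twice.
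\begin{quote}
If some frontier node is within distance $\rho_j$ of $u$, let $u'$ be the one with the smallest key. Walk to $u'$, call $\Visit(u',j-1)$, and walk back to $u$.
\end{quote}
The algorithm calls $\Visit(\mathrm{root},J)$ and returns the $n$th smallest recorded key.

\paragraph{The cost.}
Let $t_j$ be the largest number of moves made by a call of level $j$. We have $t_0=4$ and $t_j\leq2(2\rho_j+t_{j-1})$, which gives $t_j\leq4(1+jJ)2^j$. Since $2^J<6n$, the running time is $O(n\log^2n)$. At most $2^J$ nodes are expanded, so the number of visited nodes and the space are $O(n)$.

\paragraph{The depleted calls.}
For correctness it suffices to show that every good node is expanded. Suppose otherwise. Then some good node $z$ is in the frontier at the end.

Call an invocation of $\Visit$ \emph{good} if its center is good. A good call $\Visit(u,j)$ with $j\geq1$ is \emph{depleted} if, at the start of one of its two steps, no good frontier node is within distance $\rho_j$ of $u$. A good call of level $j\geq1$ that is not depleted makes two good calls of level $j-1$. Let $a_j$ be the number of good calls of level $j$, and let $e_j$ be the number of depleted ones. Then $a_J=1$ and $a_{j-1}\geq2(a_j-e_j)$, so
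\[
a_0\geq2^J-\sum_{j=1}^J2^je_j.
\]

Calls of the same level do not overlap in time, and the center of a good call is a good frontier node when that call begins. By Lemma~\ref{lem:ball}, the centers of the depleted calls of level $j$ are therefore at distance more than $\rho_j$ from one another, and also from $z$. For each such center, take the first $\rho_j/2$ nodes of its path to $z$. These nodes are good, and the sets taken for different centers are disjoint. Hence $e_j\leq2n/\rho_j$, and
\[
a_0\geq2^J-\sum_{j=1}^J\frac{2n}{J}\geq3n-2n=n.
\]
The good calls of level $0$ expand distinct good nodes, none of which is $z$. Thus $a_0\leq n-1$, a contradiction.
\end{proof}

\section{Concluding remarks}

Explorable heap selection can be solved in near-linear time and polylogarithmic space without randomness. We have not determined the exact power of the logarithm. The algorithm of Theorem~\ref{thm:main} also uses more space than the randomized algorithm of \cite{BDHK}, and we do not know whether deterministic near-linear time is possible with $O(\log n)$ words. The additional space goes entirely to the quantile summaries, whose precision keeps the undecided probes from compounding through the recursion.

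When space is unrestricted, we know of no superlinear lower bound. The gap between $\Omega(n)$ and the $O(n\log^2n)$ bound of Theorem~\ref{thm:memory} remains open.

\end{document}
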